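\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\BMM}{\mathsf{BMM}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Ord}{\mathrm{Ord}}
\DeclareMathOperator{\crt}{crt}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\Ult}{Ult}
\DeclareMathOperator{\Hull}{Hull}
\DeclareMathOperator{\Coll}{Coll}

\begin{document}
\title{ON THE CONSISTENCY STRENGTH OF\\ BOUNDED MARTIN'S MAXIMUM}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
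We show that Bounded Martin's Maximum, which is the $\Sigma_1$ maximality principle for stationary set preserving forcings, implies that there is an inner model with an inaccessible limit of strong cardinals. If there is no sharp for a proper class of strong cardinals, then $\omega_2$ is such a cardinal in the core model. The previous lower bound, due to Schindler, was one strong cardinal.
\end{abstract}

\section{INTRODUCTION}

\begin{definition}
A poset is \textbf{ssp} if it preserves the stationary subsets of $\omega_1$. \textbf{Bounded Martin's Maximum} ($\BMM$) states that if $\phi$ is $\Sigma_1$, $a\in H_{\omega_2}$, and some ssp poset forces $\phi(a)$, then $\phi(a)$ is true.
\end{definition}

This formulation is due to Bagaria \cite{Ba}. Ikegami and Trang \cite{IT} identify $\BMM$ with the $\Sigma_1$ fragment of Hamkins' maximality principle $\mathrm{MP}(\omega_1,\Gamma)$ \cite{Ha}, where $\Gamma$ is the class of ssp posets. They derive closure under sharps from the latter principle and ask how strong it is.

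The bounded axioms for proper and for semi-proper posets are equiconsistent with a reflecting cardinal \cite{GS}. $\BMM$ is much stronger. Schindler \cite{Sch2} showed that it puts every set into an inner model with a strong cardinal. He conjectured that it gives a Woodin cardinal, and pointed out that even $0^{\P}$, the sharp for one strong cardinal, was not known to follow. To our knowledge, larger lower bounds have needed extra hypotheses, such as a precipitous ideal on $\omega_1$ \cite{CS,IT}. In the other direction, Woodin forced $\BMM$ over models of determinacy closed under $M_1^\sharp$ \cite[Theorem 10.99]{Wo}.

Our main result needs no extra hypothesis.

\begin{theorem}\label{main}
Suppose $\BMM$ holds. Then there is an inner model with an inaccessible limit of strong cardinals.
\end{theorem}

\begin{corollary}
Let $\Gamma$ be the class of ssp posets. Then $\mathrm{MP}_{\Sigma_1}(\omega_1,\Gamma)$ implies that $0^{\P}$ exists and that $\ZFC+$``there is a proper class of strong cardinals'' has a transitive model.
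\end{corollary}

The proof locates the large cardinal.

\begin{definition}
Let $M$ be a premouse and $\lambda$ a limit cardinal of $M$. An ordinal $\kappa<\lambda$ is \textbf{${<}\lambda$-strong} in $M$ if the extenders on the $M$-sequence with critical point $\kappa$ have indices cofinal in $\lambda$. It is \textbf{strong} in $M$ if these indices are cofinal in $\Ord\cap M$. We call $M$ \textbf{small} if no extender on its sequence has a critical point $\kappa$ that is a limit of ${<}\kappa$-strong cardinals.
\end{definition}

The least mouse that is not small is the sharp for a proper class of strong cardinals studied in \cite{Sch1}.

\begin{theorem}\label{inK}
Suppose $\BMM$ holds and every mouse is small. Then $\omega_2$ is an inaccessible limit of strong cardinals in the core model $K$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main} from Theorem \ref{inK}]
If every mouse is small, take $K$. Otherwise some mouse has a top extender whose critical point $\kappa$ is a limit of ${<}\kappa$-strong cardinals. Iterate this extender out of the universe. In the model left behind, $\kappa$ is an inaccessible limit of strong cardinals.
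\end{proof}

We take from \cite{Sch2} the idea of applying $\BMM$ infinitely often to produce a descending sequence. Schindler's sequence comes from a version of Jensen's reshaping, performed at a cardinal that no extender overlaps. Once $K$ has a strong cardinal below $\omega_2$, there is no such cardinal above $\omega_2$. There is also a second obstacle. When a $\Sigma_1$ statement about a level of $K$ is reflected, the witness is merely some mouse, and it may not be possible to apply its overlapping extenders to $K$.

To deal with the second obstacle we force a configuration of cofinalities and clubs on a mouse, which we call a \emph{seal}. A sealed mouse is not out-iterated by any mouse that is countably generated over a fixed initial segment of $K$. This yields a $\Sigma_1$ certificate that the overlapping extenders of a mouse can be applied to $K$. To deal with the first obstacle we replace reshaping by a club shooting forcing, and let the descent take place in the mouse order.

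Section \ref{prelim} collects the facts we need about $K$. Seals are studied in Section \ref{seals} and the certificate in Section \ref{genuine}. Theorem \ref{inK} is proved in Section \ref{lower}, and Section \ref{open} lists some questions. We do not reach the Woodin cardinal of Schindler's conjecture, and we prove no upper bound.

\section{THE CORE MODEL}\label{prelim}

From now on we assume that every mouse is small. This remains true in set generic extensions.

Premice are as in \cite{MS,St2}, and a mouse is a countably iterable premouse. We write $M|\alpha$ for an initial segment, $M\|\alpha$ for its passive part, and $\lh(E)$ for the index of $E$. Iteration trees are normal. A \emph{drop} is a drop in model or degree. Cofinalities are computed in $V$ unless we say otherwise.

No mouse has a Woodin cardinal. So mice are fully iterable, cofinal wellfounded branches are unique, and iterability of a countable small premouse is $\Pi^1_2$. It follows that ``$N$ is a small mouse of size $\omega_1$'' is $\Sigma_1$ in the parameter $\omega_1$. A witness is a continuous chain of countable elementary substructures with union $N$, together with a transitive model containing $\omega_1$ in which they are all iterable.

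We write $M\le^* M'$ if, in the comparison of $M$ with $M'$, the $M$-side does not drop and ends in an initial segment of the other side. This \emph{mouse order} is a prewellorder, and $M\le^*M'$ whenever $M$ embeds elementarily into $M'$.

The initial segment condition gives:
\begin{equation}\label{isc}
\parbox{0.85\textwidth}{If $E$ is on the $M$-sequence, $\crt(E)<\lambda<\lh(E)$, and $\lambda$ is a limit cardinal of $M\|\lh(E)$, then $\crt(E)$ is ${<}\lambda$-strong in $M$.}
\end{equation}
We also use the familiar fact that if $\kappa$ is ${<}\kappa'$-strong and $\kappa'$ is strong in $K$, then $\kappa$ is strong in $K$.

Suppose $Q$ is a $k$-sound premouse, $\gamma=\lambda^{+Q}\le\rho_k(Q)$, and $Q$ is the $r\Sigma_{k+1}$ hull of $\lambda$ and a finite set. Then
\begin{equation}\label{cof}
\cf(\gamma)=\cf(\rho_k(Q)).
\end{equation}
Indeed, the corresponding hulls in the proper initial segments of the $k$-th reduct are bounded in $\gamma$, and their union contains $\gamma$.

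\begin{lemma}\label{branch}
Let $j:R\to M$ be the embedding along a part of a branch, without drops, of a tree on a mouse.
\begin{enumerate}
\item If $\kappa=\crt(j)$, then $\kappa$ is not ${<}j(\kappa)$-strong in $M$.
\item If $R\models\ZFC^-$ is the first model of the tree, then $j$ is continuous at the successor cardinals of $R$, and $\{u\in x: j(u)\in y\}\in R$ for all $x\in R$ and $y\in M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise, for each $\beta<\kappa$ there is a ${<}j(\kappa)$-strong cardinal above $\beta$ in $M$. By elementarity $\kappa$ is a limit of ${<}\kappa$-strong cardinals, contrary to smallness.

(2) An ultrapower map is discontinuous only at ordinals whose internal cofinality is its critical point, and a critical point is not a successor cardinal. Each extender $E$ on the branch is close to the model $R'$ to which it is applied \cite[6.1.5]{MS}. Since $R'\models\ZFC^-$, each measure $E_a$ belongs to $R'$. For $y=i_E(f)(a)$ we get
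\[
\{u\in x: i_E(u)\in y\}=\{u\in x:\{v:u\in f(v)\}\in E_a\}\in R'.
\]
This property passes to compositions and direct limits.
\end{proof}

The core model $K$ exists \cite{Sch1,JS}, and we use the following facts about it. In trees on the phalanx $(K,M,\mu)$, extenders with critical point below $\mu$ are applied to $K$. As usual, in (K4) and (K5) one reads $K$ as a soundness witness for a sufficiently long initial segment.

\begin{itemize}
\item[(K1)] $K$ is iterable and is unchanged by set forcing \cite{JS}.
\item[(K2)] If $\lambda\ge\omega_2$ is a cardinal of $K$, then $\cf(\lambda^{+K})\ge|\lambda|$ \cite{MSch,JS}.
\item[(K3)] $K|\omega_2$ is universal \cite[Theorem 3.4]{SS}. So the comparison of a mouse $N$ of size $\omega_1$ with $K$ has length less than $\omega_2$, and the $N$-side does not drop and ends in an initial segment of the $K$-side.
\item[(K4)] Let $\mu$ be a cardinal of $K$ and of $M$. Suppose $M$ embeds elementarily, fixing $\mu$ pointwise, into an initial segment of the last model of a tree on $K$ all of whose indices exceed $\mu$. Then $(K,M,\mu)$ is iterable \cite[\S6]{St1}.
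\item[(K5)] Let $M,M'$ be set-sized mice such that $(K,M,\mu)$ and $(K,M',\mu)$ are iterable. In the comparison of these phalanxes, one of the last models lies above $M$ or $M'$, with no drop on its branch, and is an initial segment of the other. This is the standard consequence of universality and of the hull and definability properties \cite[\S\S5--6]{St1}.
\item[(K6)] There is a formula that defines a $\square_\lambda$-sequence $\langle C_\beta\rangle$ over $M\|\lambda^{+M}$, for every small mouse $M$ and cardinal $\lambda$ of $M$. The definition is local: if $M\|\beta\models\ZFC^-$ has largest cardinal $\lambda$, then the sequence defined over $M\|\beta$ is the restriction of that of $M$. See \cite{SZ}, and \cite{Fu1} for the change of indexing.
\end{itemize}

If $X\prec M\models\ZFC^-$, and $x$ is a bounded set of ordinals of $M$ that is closed under pairing and has a bound in $X$, we let
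\[
X[x]=\{f(a):f\in X,\ a\in x\cap\operatorname{dom}(f)\}.
\]
Then $X\cup x\subseteq X[x]\prec M$.

\section{SEALS}\label{seals}

Let $\cf(\gamma)=\omega_1$ and $D\subseteq\gamma$. The \textbf{pattern} of $(\gamma,D)$ is the set $\{\xi<\omega_1:\beta_\xi\in D\}$, where $\langle\beta_\xi:\xi<\omega_1\rangle$ is increasing, continuous and cofinal in $\gamma$. Patterns are identified modulo the nonstationary ideal. There are $2^{\omega_1}$ possible patterns.

If $\gamma=\lambda^{+N}$ and $\tau<\lambda$, let
\[
D^N(\gamma,\tau)=\{\beta\in(\lambda,\gamma):\beta\text{ is a limit ordinal and }\otp(C_\beta)\le\tau\},
\]
where $\langle C_\beta\rangle$ is given by (K6). We use these sets because their patterns are preserved even by discontinuous embeddings.

\begin{lemma}\label{invariance}
Suppose $\cf(\gamma)=\omega_1$ and $k:N\|\gamma\to N'\|\gamma'$ is elementary and cofinal. Then $D^N(\gamma,\tau)$ and $D^{N'}(\gamma',k(\tau))$ have the same pattern.
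\end{lemma}

\begin{proof}
The map $\beta\mapsto\beta'=\sup k``\beta$ is continuous and cofinal. For limit $\beta$, the set $k``C_\beta$ is cofinal in $\beta'$. By coherence $C_{\beta'}=k(C_\beta)\cap\beta'$, and this set has order type $\sup k``\otp(C_\beta)$. As $\otp(C_\beta)$ is a limit ordinal, that supremum is at most $k(\tau)$ exactly when $\otp(C_\beta)\le\tau$.
\end{proof}

\begin{definition}
A \textbf{seal with pattern $Z$} on a mouse $N$ consists of an increasing sequence $\langle\lambda_m:m<\omega\rangle$ of limit cardinals of $N$, and ordinals $\tau_m<\lambda_m$ for even $m$, such that the following hold with $\gamma_m=\lambda_m^{+N}$.
\begin{enumerate}
\item[(a)] Every ${<}\lambda_m$-strong cardinal of $N$ is ${<}\lambda_n$-strong for all $n>m$.
\item[(b)] $\cf(\gamma_m)=\omega$ for odd $m$, and $\cf(\gamma_m)=\omega_1$ for even $m$.
\item[(c)] For even $m$, the set $D^N(\gamma_m,\tau_m)$ has pattern $Z$.
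\end{enumerate}
\end{definition}

By Lemmas \ref{branch}(2) and \ref{invariance}, an iteration map of a mouse satisfying $\ZFC^-$ carries a seal to a seal with the same pattern. For mice of size $\omega_1$, having a seal with pattern $Z$ is $\Sigma_1$ in $Z$ and $\omega_1$.

\begin{lemma}\label{force}
Let $j:K\to W$ be the embedding of a tree on $K$ whose length and indices are below $\omega_2$ and whose main branch does not drop. We allow $W=K$. For every $Z\subseteq\omega_1$, some ssp poset adds a seal on $W$ with pattern $Z$ and with $\lambda_0$ as large as desired.
\end{lemma}

\begin{proof}
Choose increasing strong limit cardinals $\lambda_m$ of cofinality $\omega_2$ such that every ${<}\lambda_m$-strong cardinal of $W$ is strong in $W$. Then $j(\lambda_m)=\lambda_m$. By (K2) and continuity, $\gamma_m=\lambda_m^{+W}=\lambda_m^+$.

We claim that for some $\tau_m<\lambda_m$, both $D_m=D^W(\gamma_m,\tau_m)$ and its complement contain stationarily many ordinals of cofinality $\omega$. Given a club $C\subseteq\gamma_m$, take a limit point $\beta$ of $C$ of uncountable cofinality. The limit points $\beta'$ of $C\cap C_\beta$ of cofinality $\omega$ satisfy $\otp(C_{\beta'})<\lambda_m$. So such $\beta'$ form a stationary set, and stationarily many of them give the same order type $\tau_m$. If we take $\cf(\beta)>\tau_m$, then all large such $\beta'$ lie outside $D_m$. This proves the claim.

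Now iterate $\omega$ times with revised countable support, following each step by a $\sigma$-closed collapse of the preceding forcing. The first $m$ steps have size less than $\lambda_m$.
\begin{itemize}
\item At an odd step $m$, force with $\Coll(\omega_1,\lambda_m)$. Then $\mathsf{CH}$ holds and $\gamma_m=\omega_2$. Next apply Namba forcing.
\item At an even step $m$, add by countable initial segments a continuous cofinal sequence $\langle\beta_\xi:\xi<\omega_1\rangle$ of ordinals of cofinality $\omega$ in $\gamma_m$, such that $\beta_\xi\in D_m$ iff $\xi\in Z$.
\end{itemize}
These posets are subcomplete \cite{Je}. For the last one, Jensen's proof for a single stationary set applies, with the stationary set chosen according to whether the critical point of the countable hull is in $Z$; see also \cite{Fu2}. By Jensen's iteration theorem the whole iteration is subcomplete, hence ssp \cite{Je}.
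\end{proof}

Thus $\BMM$ gives, for every $Z$, a mouse of size $\omega_1$ that satisfies $\ZFC^-$ and has a seal with pattern $Z$.

The next lemma explains the name. When a sealed mouse is absorbed by an iteration, almost all $\gamma_m$ appear as true cardinals of models that have not dropped. The analysis of the branch is in the spirit of \cite{St3}.

\begin{lemma}\label{seal}
Let $\T$ be a tree on $K$ or on a mouse satisfying $\ZFC^-$, with models $M_\alpha$ and extenders $E_\alpha$. Suppose an initial segment $N$ of its last model carries a seal. Then for all large $m$ there is $\alpha$ such that
\begin{enumerate}
\item $[0,\alpha]_\T$ does not drop,
\item $\lh(E_\beta)<\lambda_m$ for all $\beta<\alpha$, and
\item $M_\alpha\|\gamma_m=N\|\gamma_m$ and $\gamma_m=\lambda_m^{+M_\alpha}$, where possibly $\gamma_m=\Ord\cap M_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta=\sup_m\lambda_m$. Let $\theta$ be least such that $\lh(E_\theta)\ge\delta$ or $M_\theta$ is the last model. Then $M_\theta\|\delta=N\|\delta$, and $\lh(E_\beta)$ is a successor cardinal of $N$ for each $\beta<\theta$.

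\emph{Case 1: the indices $\lh(E_\beta)$, $\beta<\theta$, are bounded in $\delta$.}
If $[0,\theta]_\T$ does not drop and every $\gamma_m$ is a cardinal of $M_\theta$, then $\alpha=\theta$ works. Otherwise there is a least initial segment $Q$ of $M_\theta$ of height at least $\delta$ such that $\rho_{k+1}(Q)<\delta$ for some $k$. Take $k$ least. Every $\gamma_m$ is a cardinal of $Q$ below $\rho_k(Q)$. Either $Q$ is sound, or $Q=M_\theta$ and the generators of its branch are bounded in $\delta$. So for large $m$, $Q$ is the $r\Sigma_{k+1}$ hull of $\lambda_m$ and its standard parameter. By \eqref{cof}, almost all $\gamma_m$ have the same cofinality, contrary to (b).

\emph{Case 2: these indices are cofinal in $\delta$.}
Let $b=[0,\theta)_\T$. Say that $E$ \emph{overlaps} if $\crt(E)<\lambda_m<\lh(E)$ for some $m$. We claim that on a tail of $b$ no extender overlaps.

Suppose an overlapping $E$ is applied to $M_\zeta$ along $b$, beyond the last drop, and let $\kappa=\crt(E)$. By \eqref{isc} and (a), the extenders of $N$ with critical point $\kappa$ have indices cofinal in $\delta$. So Lemma \ref{branch}(1) gives $i_{\zeta\theta}(\kappa)>\delta$. In particular $\delta\in M_\theta$, and so $\delta\in\operatorname{ran}(i_{\zeta\theta})$ for all large $\zeta\in b$. For such a $\zeta$, the inequality $i_{\zeta\theta}(\kappa)>\delta$ puts the preimage of $\delta$ below $\kappa=\crt(i_{\zeta\theta})$. Then $\delta<\kappa$, which is absurd. This proves the claim.

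Let $m$ be large. Let $E$ be the first extender on $b$ with index above $\lambda_m$, and let $M_\alpha$ be the model to which it is applied. Then (2) holds. By the claim $\crt(E)\ge\lambda_m$. Hence $\lh(E_\alpha)>\lambda_m$, and so $\lh(E_\alpha)\ge\gamma_m$. As there is no drop when $E$ is applied, (3) holds.

It remains to see that $b$ does not drop. Suppose it does, and let $k$ be its eventual degree. For large $m$ and $\alpha$ as above, $\gamma_m\le\rho_k(M_\alpha)$, and $M_\alpha$ is the $r\Sigma_{k+1}$ hull of $\lambda_m$ and its standard parameter. So $\cf(\gamma_m)=\cf(\rho_k(M_\alpha))$ by \eqref{cof}. The embeddings along a tail of $b$ are cofinal in $\rho_k$, so this cofinality is eventually constant. Again (b) fails.
\end{proof}

We now trace the pattern of such a cardinal back to the first model of the tree.

\begin{lemma}\label{trace}
Let $R$ be $K$ or a mouse satisfying $\ZFC^-$. Let $j:R\to M$ be the embedding along a branch, without drops, of a tree on $R$. Suppose all indices on this branch are below a limit cardinal $\lambda$ of $M$. Let $\gamma=\lambda^{+M}$ have cofinality $\omega_1$, let $\tau<\lambda$, and let $Z$ be the pattern of $D^M(\gamma,\tau)$. Let $\mu$ be a successor cardinal of $R$.
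\begin{enumerate}
\item If $R=K$, then $Z$ is the pattern of a pair $(\beta,D)\in K$ with $\beta\le\gamma$.
\item If $\gamma\le j(\mu)$, then $Z$ is the pattern of a pair $(\beta,D)\in R$ with $\beta<\mu^{+R}$.
\item If $R=X[\mu]$ for some countable $X\prec R$, then $\gamma\le j(\mu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every element of $M$ has the form $j(f)(a)$ with $f\in R$ and $a\in[\lambda]^{<\omega}$. For each $f$, the values of $j(f)$ on $[\lambda]^{<\omega}$ that lie below $\gamma$ are bounded in $\gamma$.

For (3), suppose $j(\mu)<\gamma$. Then $j(\mu)\le\lambda$, so we can take $f\in X$ in the representation above. This gives $\cf(\gamma)=\omega$, a contradiction.

For (1) and (2), fix $a\in[\lambda]^{<\omega}$ such that $H=\{j(f)(a):f\in R\}$ contains $\lambda$ and $\tau$. Then $H$ contains the bounds just mentioned, so it is cofinal in $\gamma$. Let $\zeta$ be least with $a\subseteq j(\zeta)$, and let $U=\{A\subseteq[\zeta]^{|a|}:A\in R,\ a\in j(A)\}$. By Lemma \ref{branch}(2), $U\in R$. The transitive collapse of $H$ is $\Ult(R,U)$. Let $(\beta,D)$ be the image of $(\gamma,D^M(\gamma,\tau))$ under the collapse. Then $(\beta,D)\in R$ and $\beta\le\gamma$, and the pair has pattern $Z$ by Lemma \ref{invariance}. In (2), $j$ is continuous at $\mu$, so $\zeta<\mu$. Therefore $\beta\le i_U(\mu)<\mu^{+R}$.
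\end{proof}

Claverie and Schindler \cite{CS} derived $\omega_1^{+K}<\omega_2$ from the Bounded Proper Forcing Axiom. Case 1 below follows their use of Todor\v{c}evi\'c's specialization \cite{To}, together with Jensen's argument for stacks of mice \cite{JSSS}.

\begin{lemma}\label{inacc}
$\BMM$ implies that $\omega_2$ is inaccessible in $K$.
\end{lemma}

\begin{proof}
Suppose $\omega_2=\nu^{+K}$.

\emph{Case 1: $\nu$ is regular in $K$ and $\cf(\nu)=\omega_1$.}
Let $M\models\ZFC^-$ be a mouse of size $\omega_1$ with $M|\nu=K|\nu$, in which $\nu$ is regular and is the largest cardinal. We claim that $M=K\|\beta$ for some $\beta$.

Let $Q\lhd M$ and $Q'\lhd K$ both project to $\nu$. Each is pointwise definable from ordinals below $\nu$. There is a club of $\alpha<\nu$ such that $\Hull^Q(\alpha)$ and $\Hull^{Q'}(\alpha)$ both meet $\nu$ in $\alpha$. Let $Q_\alpha$ and $Q'_\alpha$ be the transitive collapses of these hulls. By condensation \cite[8.2]{MS}, one of them is an initial segment of the other.

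If they are equal for cofinally many $\alpha$, then $Q=Q'$. Otherwise, say $Q_\alpha\lhd Q'_\alpha$ for stationarily many $\alpha$; the other case is symmetric. Let $R_\alpha\lhd Q'$ be the image of $Q_\alpha$ under the uncollapse. It projects to $\nu$, and it has the same theory as $Q$ in parameters below $\alpha$. By Fodor's lemma there is $\alpha_0$ such that $R_\alpha\in\Hull^{Q'}(\alpha_0)$ for stationarily many $\alpha$. Since $\nu$ is regular in $K$, there is $\alpha_1<\nu$ such that distinct levels in this hull that project to $\nu$ have distinct theories in parameters below $\alpha_1$. So $R_\alpha$ is constant for cofinally many $\alpha$, and its value is $Q$.

Thus $Q$ and $Q'$ are lined up. As there are $\omega_2$ many $Q'$, we get $Q\lhd K$. This proves the claim.

By \cite{To}, a proper forcing gives $\omega_2^V$ cofinality $\omega_1$ and specializes the tree associated with the $\square_\nu$-sequence of $K$, restricted to a club. By $\BMM$ there is an $M$ as above whose height has cofinality $\omega_1$ and whose $\square_\nu$-sequence is specialized in this way. That sequence has no thread. But $M=K\|\beta$ with $\beta<\omega_2$, so by (K6) the set $C_\beta$ is a thread.

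\emph{Case 2: otherwise.}
There are at most $\omega_1$ patterns of pairs $(\rho,D)\in K$ with $\rho<\nu$. Choose a pattern $Z$ different from all of them. Take a mouse of size $\omega_1$ that satisfies $\ZFC^-$ and has a seal with pattern $Z$, and compare it with $K$. By (K3) and Lemmas \ref{seal} and \ref{trace}(1), $Z$ is the pattern of some $(\beta,D)\in K$ with $\beta<\omega_2$. Let $\rho=\cf^K(\beta)$. Then $\rho\le\nu$, $\rho$ is regular in $K$, and $\cf(\rho)=\omega_1$. So $\rho<\nu$ by the case hypothesis. Pulling $D$ back along a continuous cofinal map from $\rho$ to $\beta$ in $K$ contradicts the choice of $Z$.
\end{proof}

\section{GENUINE MICE}\label{genuine}

For the rest of the proof assume $\BMM$, and suppose toward a contradiction that
\[
S=\{\kappa<\omega_2:\kappa\text{ is strong in }K\}
\]
is bounded in $\omega_2$. Let $\mu_0=\sup(S\cup\{\omega\})$ and $\mu=\mu_0^{+K}$. By Lemma \ref{inacc}, $\mu^{+K}<\omega_2$. So we can fix $Z\subseteq\omega_1$ such that
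\begin{equation}\label{fresh}
Z\text{ is not the pattern of any }(\beta,D)\in K\text{ with }\beta<\mu^{+K}.
\end{equation}
This remains true in ssp extensions.

Suppose $E$ is on the sequence of a mouse that agrees with $K$ below $\mu$. Then
\begin{equation}\label{inS}
\crt(E)<\mu<\lh(E)\ \Longrightarrow\ \crt(E)\in S.
\end{equation}
Indeed, if $\crt(E)<\mu_0$, then by \eqref{isc} it is ${<}\kappa'$-strong for some $\kappa'\in S$, so it is strong in $K$. If $\crt(E)=\mu_0$, then by smallness $\mu_0$ is not a limit point of $S$, so $\mu_0\in S$.

\begin{definition}
\begin{enumerate}
\item A set-sized mouse $M\models\ZFC^-$ is \textbf{genuine} if $\mu$ is a cardinal of $M$, $M|\mu=K|\mu$, every $\kappa\in S$ is strong in $M$, and $(K,M,\mu)$ is iterable.
\item A limit cardinal $\nu>\mu$ of $M$ is a \textbf{$\mu$-cutpoint} of $M$ if no $\kappa\in[\mu,\nu)$ is ${<}\nu$-strong in $M$.
\item A \textbf{short iterate} is the last model $W$ of a tree on $K$ of length less than $\omega_2$, with all indices in $(\mu,\omega_2)$, whose main branch does not drop and whose embedding is the identity on $\mu+1$.
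\end{enumerate}
\end{definition}

If $W$ is a short iterate, $\theta>\mu$ is a successor cardinal of $W$, and $\mu\subseteq X\prec W|\theta$, then the transitive collapse of $X$ is genuine by (K4).

\begin{lemma}\label{rigid}
Let $M\le^*M'$ be genuine. In their comparison, the embedding on the $M$-side is the identity on $\mu$.
\end{lemma}

\begin{proof}
Compare the phalanxes $(K,M,\mu)$ and $(K,M',\mu)$. By (K5), one side ends in a model $L^*$ that lies above some $L\in\{M,M'\}$ without a drop and is an initial segment of the other last model. The embedding from $L$ to $L^*$ is the identity on $\mu$, so every $\kappa\in S$ is strong in $L^*$.

Let $M_\alpha$ be a model on either side that lies above $K$ without a drop, with branch embedding $j$. By \eqref{inS}, $\kappa=\crt(j)\in S$. By Lemma \ref{branch}(1), $\kappa$ is not ${<}j(\kappa)$-strong in $M_\alpha$. Now $M_\alpha$ agrees with $L^*$ below $\lh(E_\alpha)$, or below the height of $L^*$ if $M_\alpha$ is a last model. So this ordinal is less than $j(\kappa)$.

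The ultrapowers of $K$, $M$ and $M'$ by an extender with critical point $\kappa<\mu$ agree below the image of $\mu$. We have just seen that the comparison uses nothing above the image of $\kappa$ in such models. By induction, the ordinary comparison of $M$ with $M'$ therefore uses the same extenders. It ends with $L^*$ as an initial segment of the other side, and as a proper initial segment if that side ended above $K$ in the comparison of the phalanxes.

If $L=M$ we are done. If $L=M'$, then $M\le^*M'$ implies that the two last models are equal and that the $M$-side does not drop. So the $M$-side did not end above $K$, and its embedding is again the identity on $\mu$.
\end{proof}

The next lemma is the source of the descending sequence.

\begin{lemma}\label{dominate}
Let $P$ and $Q$ be genuine, let $\nu$ be a $\mu$-cutpoint of $P$, and let $\gamma=\nu^{+P}\in P$. Suppose $P\|\gamma=Q\|\gamma$, $\gamma\in Q$, and $\gamma$ is not a cardinal of $Q$. Then $P<^*Q$.
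\end{lemma}

\begin{proof}
Suppose $Q\le^*P$, and let $Q^*\unlhd P^*$ be the last models of the comparison. All indices used are at least $\gamma$. By Lemma \ref{rigid}, \eqref{isc} and the choice of $\nu$, all critical points on the branch from $Q$ to $Q^*$ are at least $\nu$. As this branch does not drop, $Q^*$ contains a wellorder of $\nu$ of type $\gamma$. But $\gamma$ is a cardinal of $P$, so all indices used on the $P$-side exceed $\gamma$, and $\gamma$ is a cardinal of $P^*$. This is a contradiction.
\end{proof}

We now find a $\Sigma_1$ condition that implies genuineness. Fix a mouse $N^*\models\ZFC^-$ of size $\omega_1$ that has a seal with pattern $Z$. By (K3) and Lemma \ref{inacc}, there is a successor cardinal $\eta$ of $K$ with $\mu<\eta<\omega_2$ and $N^*\le^*K|\eta$.

\begin{definition}
A premouse is \textbf{bounded} if it embeds elementarily, fixing $\mu$ pointwise, into an initial segment of the last model of a tree on $K|\eta$ of size at most $\omega_1$ all of whose indices exceed $\mu$.

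A mouse $N\models\ZFC^-$ of size $\omega_1$ is \textbf{certified} if $\mu$ is a cardinal of $N$, $N|\mu=K|\mu$, every $\kappa\in S$ is strong in $N$, and $N$ is the union of a continuous chain of countable $X\prec N$ such that the collapse of each $X[\mu]$ is bounded.
\end{definition}

Being certified is $\Sigma_1$ in the parameters $K|\eta$, $\mu$, $S$ and $\omega_1$, all of which are in $H_{\omega_2}$.

\begin{lemma}\label{cert}
\begin{enumerate}
\item Every certified mouse is genuine.
\item Let $W$ be a short iterate and $\theta>\mu$ a successor cardinal of $W$. Then $W|\theta$ is certified in every ssp extension in which it has size $\omega_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A failure of iterability of $(K,N,\mu)$ reflects to a countable elementary subphalanx. It therefore reflects to $(K,P,\mu)$, where $P$ is the collapse of one of the hulls $X[\mu]$. A tree on $K|\eta$ can be regarded as a tree on $K$, so $(K,P,\mu)$ is iterable by (K4).

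(2) Work in the extension. There $N^*$ still has a seal with pattern $Z$, $N^*\le^*K|\eta$, and \eqref{fresh} holds. Let $X\prec W|\theta$ be countable with $\mu\in X$, and let $P$ be the collapse of $X[\mu]$. Then $P$ is genuine, and every subset of $\mu$ in $P$ belongs to $W$, hence to $K$.

Suppose $N^*\le^*P$. Apply Lemma \ref{seal} to the image of the seal in the comparison, with a large even $m$. By Lemma \ref{trace}(3) and (2), $Z$ is the pattern of some $(\beta,D)\in P$ with $\beta<\mu^{+P}$. This pair is coded by a subset of $\mu$ in $P$, so it contradicts \eqref{fresh}.

Hence $P<^*N^*\le^*K|\eta$. By Lemma \ref{rigid}, the comparison of $P$ with $K|\eta$ shows that $P$ is bounded.
\end{proof}

\section{LOWER-BOUND CONSISTENCY STRENGTH}\label{lower}

We keep the assumptions of Section \ref{genuine}. Call $(W,\chi)$ a \textbf{stage} if $W$ is a short iterate and $\chi\in[\mu,\omega_2)$ is a cardinal of $W$ above all indices in the tree leading to $W$. For example, $(K,\mu)$ is a stage.

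\begin{lemma}\label{witness}
For every stage $(W,\chi)$ there are a genuine mouse $N$ of size $\omega_1$ and a $\mu$-cutpoint $\nu>\chi$ of $N$ with the following properties, where $\nu^+$ and $\nu^{++}$ are computed in $N$.
\begin{enumerate}
\item $\chi$ is a cardinal of $N$ and $N|\chi=W|\chi$.
\item $N$ has a seal with pattern $Z$ and with $\lambda_0>\nu^{++}$.
\item $N|\nu^{++}$ is the union of a continuous chain $\langle X_\xi:\xi<\omega_1\rangle$ of countable elementary substructures, and for each $\xi$ there is a countable $Y_\xi\prec N|\nu^{++}$ such that
\[
X_\xi\subseteq Y_\xi,\qquad Y_\xi\cap\chi=X_\xi\cap\chi,\qquad \sup(X_\xi\cap\nu^+)<\sup(Y_\xi\cap\nu^+).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
With ``certified'' in place of ``genuine'', the conclusion is $\Sigma_1$ in parameters from $H_{\omega_2}$. By $\BMM$ and Lemma \ref{cert}(1), it is enough to force it by an ssp poset.

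First, $K$ has a $\mu$-cutpoint $\nu_0\ge\omega_2$. If $K$ has a strong cardinal above $\mu$, let $\nu_0$ be the least one. If not, take a large limit cardinal below which each $\kappa\ge\mu$ has already ceased to be strong. Let $\nu$ be the image of $\nu_0$ in $W$. It is a $\mu$-cutpoint of $W$. By (K2) and continuity, $\gamma=\nu^{+W}$ has cofinality at least $\omega_2$.

Let $A=W|\nu^{++W}$. Let $\mathcal S$ be the set of countable $X\prec A$ for which there is a countable $Y\prec A$ with $X\subseteq Y$, $Y\cap\chi=X\cap\chi$ and $\sup(X\cap\gamma)<\sup(Y\cap\gamma)$. We show that $\mathcal S$ is projective stationary.

Let $F:A^{<\omega}\to A$, and let $T\subseteq\omega_1$ be stationary. Take $B\prec A$ of size $\omega_1$ that is closed under $F$ and includes $\chi\cup\omega_1$. Then $\sup(B\cap\gamma)<\gamma$. Take a countable $H\prec H_\Theta$, with $\Theta$ large, such that $A,B,F,\gamma\in H$ and $H\cap\omega_1\in T$. Then $X=H\cap B$ is closed under $F$, $X\cap\omega_1\in T$, and $Y=H\cap A$ witnesses that $X\in\mathcal S$.

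So the poset that adds a continuous $\omega_1$-chain of elements of $\mathcal S$ with union $A$ is ssp \cite{FJ}. Force with it. Next use Lemma \ref{force}, in the extension, to add a seal on $W$ with pattern $Z$ above $A$. Finally, let $\theta$ be a successor cardinal of $W$ above the seal, and force with $\Coll(\omega_1,\theta)$. By Lemma \ref{cert}(2), $N=W|\theta$ is as required in the resulting model.
\end{proof}

The next lemma places such a witness inside a new stage.

\begin{lemma}\label{lineup}
Let $(W,\chi)$, $N$ and $\nu$ be as in Lemma \ref{witness}. Then there are an iteration map $i:N\to N'$, without drops, and a stage $(W',\chi')$ such that
\begin{enumerate}
\item $\chi$ is a cardinal of $W'$ and $W'|\chi=W|\chi$,
\item $i(\nu^+)<\chi'$ and $W'|\chi'=N'|\chi'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Compare $N$ with $K$. Let $i:N\to N'$ be the embedding on the $N$-side, and let $\T$ be the tree on $K$. By (K3) and Lemma \ref{inacc}, this is also the comparison of $N$ with $K|\theta$ for some successor cardinal $\theta<\omega_2$ of $K$. So $i$ is the identity on $\mu$ by Lemma \ref{rigid}.

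Since $N|\chi=W|\chi$, the comparison begins by reproducing the tree that leads to $W$, while $N$ does not move. After that all indices exceed $\chi$. So $N'|\chi=W|\chi$, and $\chi$ is a cardinal of $N'$.

Apply Lemma \ref{seal} to the image of the seal in $N'$, with a large even $m$. Let $W'$ be the resulting model of $\T$, let $j:K\to W'$ be its branch embedding, and let $\chi'=\gamma_m$. Then $\chi'<\omega_2$ is a cardinal of $W'$ above all indices used to reach $W'$, and (1) and (2) hold.

It remains to check that $j$ is the identity on $\mu+1$. By \eqref{fresh} and Lemma \ref{trace}(2), $j(\mu)<\chi'$. Suppose $\kappa=\crt(j)<\mu$. Then $\kappa\in S$ by \eqref{inS}, so $\kappa$ is strong in $N'$. As $j(\kappa)<\chi'$, it is ${<}j(\kappa)$-strong in $W'$. This contradicts Lemma \ref{branch}(1). Finally, the successor cardinal $\mu$ is not a critical point.
\end{proof}

Clause (3) of Lemma \ref{witness} survives the iteration, in the following form.

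\begin{lemma}\label{transfer}
In the situation of Lemma \ref{lineup}, let $\nu'=i(\nu)$, $\gamma'=i(\nu^+)$ and $A=N'|\gamma'$. Let $H\prec H_\Theta$ be countable and contain $N$, $N'$, $i$, $\nu$, $\chi$ and $\langle X_\xi:\xi<\omega_1\rangle$. Then there is a countable $Y\prec A$ such that
\[
H\cap A\subseteq Y,\qquad Y\cap\chi=H\cap\chi,\qquad \sup(H\cap\gamma')<\sup(Y\cap\gamma').
\]
\end{lemma}

\begin{proof}
Let $\xi=H\cap\omega_1$, so that $H\cap N|\nu^{++}=X_\xi$. Put
\[
Y=\{i(f)(a): f\in Y_\xi\cap N|\nu^+,\ \operatorname{dom}(f)=\nu,\ a\in H\cap\nu'\}.
\]
The Tarski--Vaught test gives $Y\prec A$.

As $i$ is continuous at $\nu^+$, every element of $A$ has the form $i(f)(a)$ with $f\in N|\nu^+$, $\operatorname{dom}(f)=\nu$ and $a<\nu'$. For elements of $H$ we can find $f$ and $a$ in $H$. So $H\cap A\subseteq Y$. Continuity also gives $\sup(H\cap\gamma')=\sup i``(X_\xi\cap\nu^+)$. This is less than $i(\sigma)\in Y$ for a suitable $\sigma\in Y_\xi\cap\nu^+$.

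Now let $\beta=i(f)(a)\in Y\cap\chi$. We must show that $\beta\in H$. We may assume that $f$ takes ordinal values. By Lemma \ref{branch}(2), the ultrafilter $U=\{x\subseteq\nu:x\in N,\ a\in i(x)\}$ belongs to $N$. It belongs to $N|\nu^{++}$ by acceptability, and it belongs to $H$. So $U\in X_\xi\subseteq Y_\xi$.

Let $k:\Ult(N|\nu^+,U)\to A$ be the factor map, and note that $k\in H$. The ordinal $\zeta=[f]_U$ is definable from $f$ and $U$ over $N|\nu^{++}$, and $\zeta\le k(\zeta)=\beta<\chi$. Hence $\zeta\in Y_\xi\cap\chi=X_\xi\cap\chi\subseteq H$. So $\beta=k(\zeta)\in H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inK}]
By Lemma \ref{inacc}, it is enough to refute the assumption that $S$ is bounded in $\omega_2$.

Start with $(W_0,\chi_0)=(K,\mu)$ and apply Lemmas \ref{witness} and \ref{lineup} $\omega$ times. The $n$-th application passes from $(W_n,\chi_n)$ to $(W_{n+1},\chi_{n+1})$. It produces a $\mu$-cutpoint $\nu_n$ of $W_{n+1}$, namely the image of $\nu$, with
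\[
\chi_n<\nu_n<\gamma_n<\chi_{n+1},\qquad\text{where }\gamma_n=\nu_n^{+W_{n+1}}.
\]
Let $A_n=W_{n+1}|\gamma_n$. Then $A_n=A_{n+1}|\gamma_n$, and $\gamma_n$ is a cardinal of $A_{n+1}$.

Take a countable $H\prec H_\Theta$ containing the whole construction, and let $Y_n\prec A_n$ be given by Lemma \ref{transfer}. Let $Q_n$ be the transitive collapse of $Y_n[\mu]$. Each $Q_n$ is genuine. We show that $Q_{n+1}<^*Q_n$ for all $n$, which contradicts the wellfoundedness of the mouse order.

Fix $n$. Since $Y_{n+1}\cap\chi_{n+1}=H\cap\chi_{n+1}$, we have $\nu_n,\gamma_n\in Y_{n+1}$ and
\[
Y_{n+1}\cap A_n=H\cap A_n\subseteq Y_n.
\]
Let $x=Y_n[\mu]\cap\nu_n$, and let $P$ be the transitive collapse of $Y_{n+1}[x]$. Then $P$ is genuine. As $\mu\subseteq x$, the mouse $Q_{n+1}$ embeds elementarily into $P$. So $Q_{n+1}\le^*P$.

Let $B=Y_{n+1}[x]\cap A_n$. Every function from $\nu_n$ to $A_n$ that lies in $A_{n+1}$ belongs to $A_n$. Therefore
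\[
B=(H\cap A_n)[x]\subseteq Y_n[\mu],\qquad B\cap\nu_n=x=Y_n[\mu]\cap\nu_n .
\]
For each $\beta\in B\cap(\nu_n,\gamma_n)$, the set $B$ contains a map from $\nu_n$ onto $A_n|\beta$. So $B$ and $Y_n[\mu]$ have the same intersection with $A_n|\beta$. That is, $B$ is an initial segment of $Y_n[\mu]$.

It is a proper initial segment. Indeed, each function from $\nu_n$ to $\gamma_n$ in $H\cap A_n$ is bounded by an ordinal in $H\cap\gamma_n$, so
\[
\sup(B\cap\gamma_n)=\sup(H\cap\gamma_n)<\sup(Y_n\cap\gamma_n).
\]

Let $\bar\nu$ and $\bar\gamma$ be the images of $\nu_n$ and $\gamma_n$ in $P$. Then $\bar\nu$ is a $\mu$-cutpoint of $P$ and $\bar\gamma=\bar\nu^{+P}$. We have shown that $P\|\bar\gamma=Q_n\|\bar\gamma$ and $\bar\gamma\in Q_n$. Since $\bar\nu$ is the largest cardinal of $Q_n$, the ordinal $\bar\gamma$ is not a cardinal there. By Lemma \ref{dominate}, $P<^*Q_n$. Hence $Q_{n+1}<^*Q_n$.
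\end{proof}

\section{OPEN PROBLEMS AND QUESTIONS}\label{open}

The proof needs a cardinal $\nu\ge\omega_2$ of $K$ that is overlapped only from below some fixed $\mu<\omega_2$. No such cardinal exists when $\omega_2$ is a limit of strong cardinals of $K$, so the argument stops exactly at the conclusion of Theorem \ref{inK}. We expect that the bound is sharp.

\begin{question}
Is $\BMM$ consistent relative to an inaccessible limit of strong cardinals?
\end{question}

Our certificate has the parameter $K|\eta$, which is uncountable. Schindler \cite{Sch2} also asked about absoluteness for the theory of $L(\mathbb R)$, where no such parameter is available.

\begin{question}
Suppose no ssp poset changes the theory of $L(\mathbb R)$ with real parameters. Is there an inner model with a proper class of strong cardinals?
\end{question}

Lemma \ref{cert} recognizes the extenders that can be applied to $K$ and have critical point below $\mu$. One can ask for more.

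\begin{question}
Suppose $\BMM$ holds and there is no inner model with a Woodin cardinal. Is the set of proper initial segments of $K|\omega_2$ definable over $H_{\omega_2}$ by a $\Sigma_1$ formula with parameters?
\end{question}

\small
\begin{thebibliography}{99}
\bibitem{Ba} J. Bagaria, Bounded forcing axioms as principles of generic absoluteness, \emph{Arch. Math. Logic} 39 (2000).
\bibitem{CS} B. Claverie and R. Schindler, Woodin's axiom $(*)$, bounded forcing axioms, and precipitous ideals on $\omega_1$, \emph{J. Symbolic Logic} 77 (2012).
\bibitem{FJ} Q. Feng and T. Jech, Projective stationary sets and a strong reflection principle, \emph{J. London Math. Soc.} 58 (1998).
\bibitem{Fu1} G. Fuchs, $\lambda$-structures and $s$-structures: translating the models, \emph{Ann. Pure Appl. Logic} 162 (2011).
\bibitem{Fu2} G. Fuchs, Hierarchies of forcing axioms, the continuum hypothesis and square principles, \emph{J. Symbolic Logic} 83 (2018).
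\bibitem{GS} M. Goldstern and S. Shelah, The bounded proper forcing axiom, \emph{J. Symbolic Logic} 60 (1995).
\bibitem{Ha} J. D. Hamkins, A simple maximality principle, \emph{J. Symbolic Logic} 68 (2003).
\bibitem{IT} D. Ikegami and N. Trang, On a class of maximality principles, arXiv:1608.05691.
\bibitem{Je} R. Jensen, Subcomplete forcing and $\mathcal L$-forcing, in \emph{E-recursion, forcing and $C^*$-algebras}, World Scientific, 2014.
\bibitem{JSSS} R. Jensen, E. Schimmerling, R. Schindler and J. Steel, Stacking mice, \emph{J. Symbolic Logic} 74 (2009).
\bibitem{JS} R. Jensen and J. Steel, $K$ without the measurable, \emph{J. Symbolic Logic} 78 (2013).
\bibitem{MSch} W. Mitchell and E. Schimmerling, Weak covering without countable closure, \emph{Math. Res. Lett.} 2 (1995).
\bibitem{MS} W. Mitchell and J. Steel, \emph{Fine structure and iteration trees}, Lecture Notes in Logic 3, Springer, 1994.
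\bibitem{SS} E. Schimmerling and J. Steel, The maximality of the core model, \emph{Trans. Amer. Math. Soc.} 351 (1999).
\bibitem{SZ} E. Schimmerling and M. Zeman, Characterization of $\square_\kappa$ in core models, \emph{J. Math. Log.} 4 (2004).
\bibitem{Sch1} R. Schindler, The core model for almost linear iterations, \emph{Ann. Pure Appl. Logic} 116 (2002).
\bibitem{Sch2} R. Schindler, Bounded Martin's Maximum and strong cardinals, in \emph{Set theory}, Trends in Mathematics, Birkh\"auser, 2006. We refer to the preprint version, arXiv:math/0305047.
\bibitem{St3} J. Steel, The well-foundedness of the Mitchell order, \emph{J. Symbolic Logic} 58 (1993).
\bibitem{St1} J. Steel, \emph{The core model iterability problem}, Lecture Notes in Logic 8, Springer, 1996.
\bibitem{St2} J. Steel, An outline of inner model theory, in \emph{Handbook of set theory}, Springer, 2010.
\bibitem{To} S. Todor\v{c}evi\'c, A note on the proper forcing axiom, \emph{Contemp. Math.} 31 (1984).
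\bibitem{Wo} W. H. Woodin, \emph{The axiom of determinacy, forcing axioms, and the nonstationary ideal}, de Gruyter, 1999.
\end{thebibliography}
\end{document}
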